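\documentclass[12pt,reqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[1]{\langle#1\rangle}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbC}{{\mathbb C}}
\newcommand{\bbN}{{\mathbb N}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\bbE}{{\mathbb E}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{corollary}[theorem]{\bf Corollary}

\begin{document}

\title[Smallest eigenvalues of GCD matrices]{The smallest eigenvalues of GCD matrices\\ on arithmetic progressions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
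We consider the matrix $\{(n,m)^\alpha\}$, where $(n,m)$ is the greatest common divisor, $\alpha>0$, and $n,m$ run over the integers up to $N$ in a reduced residue class modulo $q$. Hong and Loewy proved that for $\alpha\leq1$ its $k$th smallest eigenvalue tends to zero as $N\to\infty$. We find the exact order of this eigenvalue for all $\alpha$, $q$ and $k$. With $h=\varphi(q)$, the order is $N^{\alpha-1}(\log N)^{1-1/h}$ for $\alpha<1$, and
$$
(\log N)^{-\frac12-\frac1{2h}}(\log\log N)^{\frac{h-1}2}
$$
for $\alpha=1$. In the second case the proof factorises the matrix over the primes and leads to an extremal problem in the Fock space. As an application, we find the order of the minimum of Selberg's quadratic form when the sieve weights are confined to the class $1$ modulo $q$, or to integers with an even number of prime factors.
\end{abstract}

\maketitle

\section{Introduction}\label{sec.1}

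\subsection{Main result}
Let $\alpha>0$ and let $a,q$ be coprime natural numbers. We are interested in the power GCD matrix
\begin{equation}
M_N=\bigl\{(n,m)^\alpha\bigr\},\qquad n,m\leq N,\quad n\equiv m\equiv a\pmod q.
\label{a1}
\end{equation}
It is positive definite, and we denote its eigenvalues by $\lambda_1(M_N)\leq\lambda_2(M_N)\leq\cdots$, counting multiplicities. Throughout the paper,
$$
h=\varphi(q),
$$
where $\varphi$ is Euler's function. We write $X\ll Y$ if $X\leq CY$, and $X\asymp Y$ if $X\ll Y\ll X$. Constants may depend on the fixed parameters, such as $\alpha$, $q$ and the index of the eigenvalue, but never on $N$, which is assumed to be large.

\begin{theorem}\label{thm1}
For every fixed $k\in\bbN$ we have $\lambda_k(M_N)\asymp R_\alpha(N)$ as $N\to\infty$, where
\begin{equation}
R_\alpha(N)=
\begin{cases}
N^{\alpha-1}(\log N)^{1-\frac1h}, & 0<\alpha<1,\\[3pt]
(\log N)^{-\frac12-\frac1{2h}}(\log\log N)^{\frac{h-1}2}, & \alpha=1,\\[3pt]
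1, & \alpha>1.
\end{cases}
\label{a2}
\end{equation}
\end{theorem}

The proof occupies Sections~\ref{sec.3} and~\ref{sec.4}. The case $\alpha>1$ is easy and is included for completeness.

The theorem covers every infinite arithmetic progression of natural numbers. Indeed, a common factor $d$ of all the terms multiplies the matrix by $d^\alpha$. Deleting the first $j$ terms produces a matrix whose $k$th eigenvalue lies between $\lambda_k(M_N)$ and $\lambda_{k+j}(M_N)$, by interlacing.

Let us comment on the exponents in \eqref{a2}, taking $a=1$ for simplicity. The progression contains the set $\calL$ of all integers composed of primes $p\equiv1\pmod q$. This set is closed under taking divisors, and M\"obius inversion provides natural test vectors supported on it. They give
$$
\lambda_1(M_N)\ll N^{\alpha-1}(\log N)^{1-1/h}\quad(\alpha<1),\qquad
\lambda_1(M_N)\ll(\log N)^{-1/h}\quad(\alpha=1).
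$$
By Theorem~\ref{thm1}, the first bound is sharp, so the rest of the progression does not affect the order. The second bound is not sharp when $h>1$. At $\alpha=1$ the remaining primes also contribute, with half the weight of the primes $p\equiv1$. In particular, the decay is faster than $(\log N)^{-1/2}$ for every modulus.

For general $q$ we do not prove that $\lambda_k(M_N)/R_\alpha(N)$ has a limit. For $q=1$ and $\alpha\leq1$ it does, and we identify the limit in Section~\ref{sec.46}.

\subsection{Related literature}
The case $q=\alpha=1$ of \eqref{a1} is the matrix of Smith \cite{Smith}, whose determinant is $\varphi(1)\cdots\varphi(N)$. The work closest to the present one is that of Hong and Loewy \cite{HL}. They proved that
$$
\lim_{N\to\infty}\lambda_k(M_N)=0,\qquad 0<\alpha\leq1,
$$
for every arithmetic progression and every $k$. Limit theorems of this kind for related matrices were obtained in \cite{HEL,HL2}. Lower bounds for the smallest eigenvalue of GCD and more general meet matrices are given in \cite{HL,IHM,MH}. We are not aware of an earlier determination of the rate in the theorem of Hong and Loewy.

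The normalised matrices $\{(n,m)^{2s}(nm)^{-s}\}$ are better understood. For $s>1$, Lindqvist and Seip \cite{LS} found sharp bounds for both ends of the spectrum; their lower bound contains the case $\alpha>2$ of Theorem~\ref{thm1}. Hilberdink and Pushnitski \cite{HP} treated the infinite matrices $\{(nm)^\sigma[n,m]^{-\tau}\}$, where $[n,m]$ is the least common multiple, as tensor products over the primes. We use a factorisation of the same kind in Section~\ref{sec.4}, and their compactness theorem in Section~\ref{sec.46}.

\subsection{Key ideas of the proof}
If $h>1$, the index set of $M_N$ is not closed under taking divisors, and the usual formula for the inverse of a GCD matrix is not available. We work instead with the quadratic form
\begin{equation}
Q(x)=\sum_{n,m}(n,m)^\alpha x_n\overline{x_m}.
\label{a3}
\end{equation}
Our first step reduces the theorem, essentially, to minimising $Q(x)$ over vectors with $x_1=1$ supported on the class $1$ modulo $q$. For $\alpha<1$ this problem is solved by an explicit dual vector, built from the identity $\log m=\sum_{p\mid m}\log p$ for squarefree $m$.

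For $\alpha=1$ we pair $x$ with multiplicative functions whose value at a prime depends only on the residue class of that prime. This turns $x$ into a polynomial $H$ in $h-1$ variables with $H(0)=x_1$. The factorisation over the primes bounds the norm of $H$ in a Fock space centred at the point $(1,\dots,1)$, with large parameter $\log\log N$. The congruence condition says that $H$ is invariant under the action of the Dirichlet characters. Hence the same bound holds with the centre at any character. The characters are the vertices of a simplex surrounding the origin, and a convexity argument gives an estimate for $H(0)$.

This estimate is attained, up to a constant, by Gaussian functions. Accordingly, our test vector is an average of multiplicative functions whose values at the primes are Gaussian random variables, one for each residue class.

\subsection{The structure of the paper}
Section~\ref{sec.2} contains the application to the Selberg sieve. In Section~\ref{sec.3} we carry out the reduction and deal with $\alpha\neq1$. In Section~\ref{sec.4} we treat $\alpha=1$, complete the proofs, and discuss the case $q=1$.

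\section{Application to the Selberg sieve}\label{sec.2}

\subsection{Sieve weights with restricted support}
For a set $S\subset\bbN$ containing $1$, put
$$
\Sigma(S,N)=\min\sum_{d,e}\frac{\rho_d\overline{\rho_e}}{[d,e]},
$$
where the minimum is over all weights $\rho$ supported on $S\cap[1,N]$ with $\rho_1=1$. The sum is the mean value of Selberg's majorant $\abs{\sum_{d\mid n}\rho_d}^2$. It is classical that $\Sigma(\bbN,N)\sim1/\log N$; see \cite[Chapter 3]{HR}. The substitution $\rho_d=dx_d$ turns the sum into the form \eqref{a3} with $\alpha=1$.

Let $G$ be a finite abelian group and let $\gamma$ be a completely multiplicative map from the natural numbers coprime to $q$ into $G$. We assume that for all $g\in G$,
\begin{equation}
\sum_{p\leq N,\ \gamma(p)=g}\frac1p=\delta_g\log\log N+O(1),
\qquad \delta_g=\delta_{g^{-1}},\qquad \delta_g>0\ \text{ if }g\neq1.
\label{b1}
\end{equation}
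Here and below $p$ denotes a prime. By Mertens' theorem, $\sum_g\delta_g=1$.

\begin{theorem}\label{thm2}
Assume \eqref{b1} and let $S=\{n:(n,q)=1,\ \gamma(n)=1\}$. Then
$$
\Sigma(S,N)\asymp(\log N)^{-\frac{1+\delta_1}2}(\log\log N)^{\frac{\abs G-1}2},\qquad N\to\infty.
$$
\end{theorem}

We prove this in Section~\ref{sec.4}.

\begin{corollary}\label{cor}
\begin{enumerate}[\rm (i)]
\item
If $S$ is the class $1$ modulo $q$, then $\Sigma(S,N)\asymp R_1(N)$.
\item
If $S$ is the set of natural numbers with an even number of prime factors, counted with multiplicity, then
$$
\Sigma(S,N)\asymp\Bigl(\frac{\log\log N}{\log N}\Bigr)^{1/2}.
$$
\end{enumerate}
\end{corollary}

\begin{proof}
For (i), let $\gamma$ be reduction modulo $q$, with $G=(\bbZ/q\bbZ)^\times$. Mertens' theorem for progressions gives \eqref{b1} with $\delta_g=1/h$. For (ii), let $\gamma$ be the Liouville function, with $q=1$, $G=\{\pm1\}$, $\delta_1=0$ and $\delta_{-1}=1$.
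\end{proof}

\subsection{Discussion}
In case (ii), every admissible majorant equals $1$ at the integers with at most one prime factor $p\leq N$, counted with multiplicity. These integers have density of order $\log\log N/\log N$, which is therefore an obvious lower bound for $\Sigma(S,N)$. The true order is the square root of this density. In the language of sieve theory, a parity condition on the weights halves the dimension of the sieve.

\section{Reduction to one coordinate and the case $\alpha\neq1$}\label{sec.3}

\subsection{Preliminaries}
We denote by $\mu$ the M\"obius function and by $*$ the Dirichlet convolution. All vectors $x=\{x_n\}_{n\in\bbN}$ have finite support. With each of them we associate the vector
$$
y_d=\sum_{n:\ d\mid n}x_n.
$$
By M\"obius inversion, for any arithmetic function $u$,
\begin{equation}
\sum_nx_nu(n)=\sum_dy_d\,(\mu*u)(d).
\label{c1}
\end{equation}
Let $J(n)=n^\alpha\prod_{p\mid n}(1-p^{-\alpha})$. Since $n^\alpha=\sum_{d\mid n}J(d)$, we have the diagonalisation of Smith and Selberg:
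\begin{equation}
Q(x)=\sum_dJ(d)\abs{y_d}^2.
\label{c2}
\end{equation}

We also need a slightly smaller form. Define a positive multiplicative function $\psi$ by
$$
\psi(p)=\max\{p^\alpha-2,1\},\qquad \psi(p^j)=p^{(j-2)\alpha}(p^\alpha-1)^2,\quad j\geq2,
$$
and put
$$
Q_0(x)=\sum_d\psi(d)\abs{y_d}^2.
$$
For $j\geq1$ we have $\sum_{i=0}^j\psi(p^i)=J(p^j)+\max\{0,3-p^\alpha\}$. The last term vanishes for all but finitely many $p$, and $J(p^j)\geq2^\alpha-1$. Therefore
\begin{equation}
\sum_{d\mid n}\psi(d)\ll J(n).
\label{c3}
\end{equation}
In particular, $Q_0\ll Q$.

Finally, we recall a bound of Halberstam and Richert; see \cite[Theorem 01]{HT}. If $f\geq0$ is multiplicative, $f(p)\ll1$ and $f(p^j)\ll p^{j/4}$, then
\begin{equation}
\sum_{n\leq X}f(n)\ll\frac X{\log X}\exp\Bigl(\sum_{p\leq X}\frac{f(p)}p\Bigr),\qquad X\geq2.
\label{c4}
\end{equation}

\subsection{The reduction}
Let $S_N=\{n\leq N: n\equiv1\pmod q\}$.

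\begin{lemma}\label{lma.red}
Suppose that for all large $N$:
\begin{enumerate}[\rm (i)]
\item
every $x$ supported on $S_N$ satisfies $R_\alpha(N)\abs{x_1}^2\ll Q_0(x)$;
\item
some $x$ supported on $S_N$ satisfies $x_1=1$ and $Q(x)\ll R_\alpha(N)$.
\end{enumerate}
Then $\lambda_k(M_N)\asymp R_\alpha(N)$ for every $k$.
\end{lemma}

\begin{proof}
Let $x$ be supported on the index set of $M_N$ and let $n\equiv a\pmod q$. The vector $\{x_{nm}\}_m$ is supported on $S_N$, and the vector associated with it is $\{y_{nd}\}_d$. We apply (i) to it and sum over $n$. By \eqref{c3} and \eqref{c2},
$$
R_\alpha(N)\sum_n\abs{x_n}^2\ll\sum_{n,d}\psi(d)\abs{y_{nd}}^2
\leq\sum_m\abs{y_m}^2\sum_{d\mid m}\psi(d)\ll Q(x).
$$
Thus $\lambda_k(M_N)\geq\lambda_1(M_N)\gg R_\alpha(N)$.

For the upper bound, fix $n_1<\dots<n_k<2n_1$ in the class $a$. Let $x$ be the vector from (ii), with $N/n_k$ in place of $N$. Define $x^{(j)}$ by $x^{(j)}_{n_jm}=x_m$, with the other coordinates zero. These vectors are supported on the index set of $M_N$, and $Q(x^{(j)})=n_j^\alpha Q(x)\ll R_\alpha(N)$. Since no $n_j$ divides another, the coordinate of $\sum_jc_jx^{(j)}$ at $n_i$ is $c_i$. Hence
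$$
Q\Bigl(\sum_jc_jx^{(j)}\Bigr)\ll R_\alpha(N)\sum_j\abs{c_j}^2
\leq R_\alpha(N)\Bigl\lVert\sum_jc_jx^{(j)}\Bigr\rVert_{\ell^2}^2
$$
on a $k$-dimensional space, and the min-max principle completes the proof.
\end{proof}

\subsection{The case $\alpha\neq1$}

\begin{lemma}\label{lma.sub}
If $\alpha\neq1$, conditions {\rm (i)} and {\rm (ii)} of Lemma~\ref{lma.red} hold.
\end{lemma}

\begin{proof}
Suppose first that $\alpha>1$. Then $\sum_d\mu(d)^2/\psi(d)<\infty$, so (i) follows from $x_1=\sum_d\mu(d)y_d$ and Cauchy--Schwarz. For (ii), take $x=(1,0,0,\dots)$. From now on $0<\alpha<1$.

\emph{Step 1: the test vector.}
By Wirsing's theorem \cite{Wirsing}, the number of squarefree elements of $\calL$ up to $N$ is asymptotic to $cN(\log N)^{1/h-1}$ with some $c>0$. As $J(\ell)\leq\ell^\alpha$, it follows that
$$
Z:=\sum_{\ell\in\calL,\ \ell\leq N}\frac{\mu(\ell)^2}{J(\ell)}\gg\frac1{R_\alpha(N)}.
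$$
Following Selberg, put $y_\ell=\mu(\ell)/(ZJ(\ell))$ for $\ell\in\calL$, $\ell\leq N$, and $y_d=0$ for all other $d$. The corresponding vector $x_n=\sum_m\mu(m)y_{nm}$ is supported on $\calL\cap[1,N]\subset S_N$. It satisfies $x_1=1$ and $Q(x)=1/Z$. This proves (ii).

\emph{Step 2: the dual vector.}
Every $n\leq N$ coprime to $q$ can be written uniquely as $n=\ell m$, where $\ell\in\calL$ and no prime factor of $m$ is $1$ modulo $q$. Let $\vartheta(m)=\log m$ if $m$ is prime, and $\vartheta(m)=0$ otherwise. Define $u(1)=1$ and
$$
u(\ell m)=\vartheta(m)\sum_{d\mid\ell}\frac{\mu(d)}{\log(3N/d)},\qquad \ell m>1.
$$
If $n=\ell m>1$ and $u(n)\neq0$, then $m$ is prime and $n\equiv m\not\equiv1\pmod q$. So for $x$ supported on $S_N$ the left hand side of \eqref{c1} equals $x_1$. With $v=\mu*u$, we obtain
\begin{equation}
\abs{x_1}^2\leq Q_0(x)\sum_{n\leq N,\ (n,q)=1}\frac{\abs{v(n)}^2}{\psi(n)}.
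\label{c5}
\end{equation}

The convolution can be carried out in $\ell$ and $m$ separately, which gives
$$
v(\ell m)=\mu(\ell)\Bigl(\mu(m)+\frac1{\log(3N/\ell)}\sum_{p\mid m}\mu(m/p)\log p\Bigr).
$$
If $m$ is squarefree, the sum over $p$ equals $-\mu(m)\log m$. Otherwise $\mu(m)=0$ and the sum has at most one non-zero term, for which $p^2\mid m$. Let $s(m)^2$ be the largest square dividing $m$. In both cases,
\begin{equation}
\abs{v(\ell m)}\leq\frac{\log(3N/(\ell m))+\log s(m)}{\log(3N/\ell)}
\ll s(m)^{1/4}\,\frac{\log(3N/(\ell m))}{\log(3N/\ell)}.
\label{c6}
\end{equation}

\emph{Step 3: summation.}
The multiplicative function $w(n)=n^\alpha/\psi(n)$ satisfies $w(p^j)=1+O(p^{-\alpha})$. Hence \eqref{c4} gives, for $X\geq1$,
\begin{equation}
\sum_{m\leq X}w(m)s(m)^{1/2}\ll X,\qquad
\sum_{\ell\in\calL,\ \ell\leq X}w(\ell)\ll X(\log3X)^{1/h-1}.
\label{c7}
\end{equation}
Since $\alpha<1$, the first bound and a dyadic decomposition show that
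$$
\sum_{m\leq X}\frac{w(m)s(m)^{1/2}}{m^\alpha}\log^2(3X/m)\ll X^{1-\alpha}.
$$
We use this with $X=N/\ell$, and then apply the second bound in \eqref{c7} on each interval $2^{-j-1}N<\ell\leq2^{-j}N$. By \eqref{c6}, the sum in \eqref{c5} is
$$
\ll N^{1-\alpha}\sum_{\ell\in\calL,\ \ell\leq N}\frac{w(\ell)}{\ell\log^2(3N/\ell)}
\ll N^{1-\alpha}\sum_{j\geq0,\ 2^j\leq N}\frac{\bigl(\log(3N/2^j)\bigr)^{1/h-1}}{(1+j)^2}.
$$
In the last sum, the terms with $2^j\leq\sqrt N$ contribute $O((\log N)^{1/h-1})$ and the others contribute $O(1/\log N)$. The total is $O(1/R_\alpha(N))$, which proves (i).
\end{proof}

\section{The case $\alpha=1$ and the proofs of the theorems}\label{sec.4}

\subsection{Preliminaries}
In Lemmas~\ref{lma.fock}--\ref{lma.up} we take $\alpha=1$ and work in the setting of Theorem~\ref{thm2}. We write
$$
L=\log\log N,\qquad G'=G\setminus\{1\},\qquad r=\abs{G'},\qquad\beta=1-\delta_1,
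$$
and
\begin{equation}
R=L^{r/2}e^{-(1+\delta_1)L/2}.
\label{d1}
\end{equation}
Let $\calP$ be the set of primes $p\leq N$ not dividing $q$.

We equip $\bbC^{G'}$ with the inner product $\ip{z,w}=\sum_{g\in G'}\delta_gz_g\overline{w_g}$ and the corresponding norm $\abs z$. Consider the real subspace
$$
V=\{\xi\in\bbC^{G'}:\ \xi_{g^{-1}}=\overline{\xi_g}\ \text{ for all }g\in G'\}.
$$
It has dimension $r$, and $\bbC^{G'}=V\oplus iV$. Since $\delta_g=\delta_{g^{-1}}$, the inner product is real on $V$. Lebesgue measure on $V$ and on $\bbC^{G'}$ is normalised by this Euclidean structure. If $r=0$, both spaces reduce to a point of measure one.

We regard each character $\chi$ of $G$ as the vector $\{\chi(g)\}_{g\in G'}\in V$, and denote the trivial character by $\one$. Then $\abs\chi^2=\beta$. The coordinatewise multiplication $z\mapsto\chi z$ is unitary and preserves $V$. The characters span $V$ and their sum is zero, so \emph{their convex hull contains a neighbourhood of the origin in $V$}.

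For two kernels $K(z,w)$ and $K'(z,w)$, we write $K\preceq K'$ if $K'-K$ is positive semi-definite. By Schur's product theorem, such inequalities between positive semi-definite kernels can be multiplied and exponentiated. In particular,
\begin{equation}
0\preceq k_p,\quad\sum_pk_p\preceq k\qquad\Longrightarrow\qquad\prod_p(1+k_p)\preceq e^{k}.
\label{d2}
\end{equation}

\subsection{An inequality in the Fock space}
For $T\geq1$, consider the Fock space of entire functions on $\bbC^{G'}$ with the norm
$$
\norm F_T^2=(T/\pi)^r\int_{\bbC^{G'}}\abs{F(z)}^2e^{-T\abs{z-\one}^2}dz.
$$
Its reproducing kernel is $\exp(T\ip{z-\one,w-\one})$; see \cite{Bargmann}. Thus $\abs{F(0)}^2\leq e^{\beta T}\norm F_T^2$ for every $F$. For invariant functions the exponent can be halved.

\begin{lemma}\label{lma.fock}
Let $F$ be a polynomial such that $F(\chi z)=F(z)$ for all characters $\chi$. Then, uniformly in $F$ and $T\geq1$,
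$$
\abs{F(0)}^2\ll T^{-r/2}e^{\beta T/2}\norm F_T^2.
$$
\end{lemma}

\begin{proof}
Put
$$
\Phi(z)=F(z)\exp\Bigl(\frac T2\sum_{g\in G'}\delta_gz_gz_{g^{-1}}\Bigr),\qquad
I(\xi)=\int_V\abs{\Phi(\xi+i\eta)}^2d\eta,\quad\xi\in V.
$$
For $z=\xi+i\eta$ with $\xi,\eta\in V$, the sum in the exponent is $\abs\xi^2-\abs\eta^2+2i\ip{\xi,\eta}$. So $\Phi$ is a polynomial times a Gaussian, and
$$
\Phi(\xi+i\eta)=\int_Vb(t)e^{\ip{\xi,t}+i\ip{\eta,t}}dt,
$$
where $b$ is again a polynomial times a Gaussian. By Plancherel's theorem,
$$
I(\xi)=(2\pi)^r\int_V\abs{b(t)}^2e^{2\ip{\xi,t}}dt,
$$
and hence $I$ is convex. This is the usual convexity argument for tube domains \cite[Chapter III]{SW}.

Let $\chi$ be a character. By invariance, we may replace $\one$ by $\chi$ in the integral defining $\norm F_T$. We also have
$$
\abs{F(z)}^2e^{-T\abs{z-\chi}^2}=\abs{\Phi(z)}^2e^{-T(\abs\xi^2+\abs{\xi-\chi}^2)}
=\abs{\Phi(z)}^2e^{-2T\abs{\xi-\chi/2}^2}e^{-\beta T/2}.
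$$
Integrating and using Jensen's inequality, we get
$$
\norm F_T^2=\Bigl(\frac T\pi\Bigr)^re^{-\beta T/2}\int_VI(\xi)e^{-2T\abs{\xi-\chi/2}^2}d\xi
\geq\Bigl(\frac T{2\pi}\Bigr)^{r/2}e^{-\beta T/2}I(\chi/2).
$$
By convexity, the bound
$$
I(\xi)\leq(2\pi/T)^{r/2}e^{\beta T/2}\norm F_T^2
$$
holds on the convex hull of the points $\chi/2$. This set contains a ball $\abs\xi\leq c$, with $c>0$ independent of $F$ and $T$. Since $\abs\Phi^2$ is subharmonic,
$$
\abs{F(0)}^2=\abs{\Phi(0)}^2\ll\int_{\abs z\leq c}\abs{\Phi(z)}^2dz\ll\max_{\abs\xi\leq c}I(\xi),
$$
and the lemma follows.
\end{proof}

\subsection{The lower bound}

\begin{lemma}\label{lma.low}
If $x$ is supported on $S\cap[1,N]$, then $R\abs{x_1}^2\ll Q_0(x)$.
\end{lemma}

\begin{proof}
\emph{Step 1: the polynomial $H$.}
Given $z\in\bbC^{G'}$, we set $z_1=0$. Let $u_z$ be the multiplicative function supported on the squarefree products of primes from $\calP$, with $u_z(p)=z_{\gamma(p)}$. Put
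$$
H(z)=\sum_nx_nu_z(n).
$$
Then $H(0)=x_1$. Since $u_{\chi z}(n)=\chi(\gamma(n))u_z(n)$ and $\gamma=1$ on the support of $x$, we have $H(\chi z)=H(z)$.

The function $v_z=\mu*u_z$ is multiplicative. For $p\in\calP$,
$$
v_z(p)=z_{\gamma(p)}-1,\qquad v_z(p^2)=-z_{\gamma(p)},\qquad v_z(p^j)=0\quad(j\geq3).
$$
By \eqref{c1}, $H(z)=\sum_dy_dv_z(d)$, where only the integers $d$ composed of primes from $\calP$ occur. Applying Cauchy--Schwarz to linear combinations of values of $H$, we find
\begin{equation}
H(z)\overline{H(w)}\preceq Q_0(x)K(z,w),
\label{d3}
\end{equation}
where $K(z,w)$ is the sum of $v_z(d)\overline{v_w(d)}/\psi(d)$ over these $d$. Thus
$$
K(z,w)=\prod_{p\in\calP}\Bigl(1+\frac{(z_{\gamma(p)}-1)(\overline{w_{\gamma(p)}}-1)}{\psi(p)}
+\frac{z_{\gamma(p)}\overline{w_{\gamma(p)}}}{\psi(p^2)}\Bigr).
$$

\emph{Step 2: comparison with the Fock kernel.}
We have $1/\psi(p)=1/p+O(p^{-2})$ and $\sum_p1/\psi(p^2)<\infty$. By \eqref{b1}, the primes with $\gamma(p)=1$ contribute a factor $O(e^{\delta_1L})$ that does not depend on $z,w$. For the other primes we use \eqref{b1} and \eqref{d2}. With a sufficiently large constant $C$ and $B=L+C$, this gives
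$$
K(z,w)\preceq Ce^{\delta_1L}\exp\bigl(B\ip{z-\one,w-\one}+C\ip{z,w}\bigr).
$$
Put $\theta=B/(B+C)$ and $T=B\theta=L+O(1)$. Expanding both sides, one checks that
$$
B\ip{\theta z-\one,\theta w-\one}+C\ip{\theta z,\theta w}=T\ip{z-\one,w-\one}+\beta C\theta.
$$
Hence, by \eqref{d3}, the invariant polynomial $F(z)=H(\theta z)$ satisfies
$$
F(z)\overline{F(w)}\preceq Ce^{C}e^{\delta_1L}Q_0(x)\exp\bigl(T\ip{z-\one,w-\one}\bigr).
$$
In a Hilbert space with reproducing kernel $k$, the inequality $F(z)\overline{F(w)}\preceq c\,k(z,w)$ implies that the squared norm of $F$ is at most $c$ \cite{Aronszajn}. So $\norm F_T^2\ll e^{\delta_1L}Q_0(x)$, and Lemma~\ref{lma.fock} yields
$$
\abs{x_1}^2\ll L^{-r/2}e^{\beta L/2+\delta_1L}Q_0(x)=Q_0(x)/R,
$$
as required.
\end{proof}

\subsection{The test vector}

\begin{lemma}\label{lma.up}
There is a vector $x$ supported on $S\cap[1,N]$ with $x_1=1$ and $Q(x)\ll R$.
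\end{lemma}

\begin{proof}
\emph{Step 1: construction.}
For $g\in G'$, let $A_g$ be the sum of $1/(p-1)$ over the primes $p\in\calP$ with $\gamma(p)=g$. By \eqref{b1}, we can fix a constant $C_0$ such that $T=L+C_0$ satisfies
$$
0\leq\delta_gT-A_g\ll1,\qquad g\in G'.
$$
For $\xi\in V$, let $f_\xi$ be the multiplicative function supported on the squarefree products of primes from $\calP$, with
$$
f_\xi(p)=
\begin{cases}
-1,&\gamma(p)=1,\\
i\xi_{\gamma(p)},&\gamma(p)\neq1.
\end{cases}
$$
Now let $\xi$ be a Gaussian random vector in $V$, with density proportional to $e^{-(T+2)\abs\xi^2/2}$, and set $c_n=\bbE f_\xi(n)$. Then $c_1=1$. For every character $\chi$, the vectors $\chi\xi$ and $\xi$ have the same distribution, so $c_n=\chi(\gamma(n))c_n$ whenever $(n,q)=1$. It follows that $c_n=0$ unless $n\in S$.

We truncate at $N$ by a smooth function of $\log n$ written as a Fourier integral, a standard device for sieve weights (see e.g.\ \cite[Appendix D]{GT}). Fix a function $\omega$ supported in $[-1,1]$ such that
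$$
\omega(0)=1,\qquad\omega(s)=\int_\bbR\widehat\omega(t)e^{its}dt,\qquad\abs{\widehat\omega(t)}\ll e^{-\sqrt{\abs t}}.
$$
For example, one can take a multiple of the density of the infinite convolution of the uniform distributions on the intervals $[-j^{-3/2}/3,\,j^{-3/2}/3]$, $j\in\bbN$. Define
$$
x_n=\frac{c_n}n\,\omega\Bigl(\frac{\log n}{\log N}\Bigr),\qquad x_n(t)=\frac{c_n}n\,n^{it/\log N}.
$$
Then $x$ is supported on $S\cap[1,N]$ and $x_1=1$. By Minkowski's inequality,
$$
Q(x)^{1/2}\leq\int_\bbR\abs{\widehat\omega(t)}\,Q(x(t))^{1/2}dt.
$$
It therefore suffices to prove that, uniformly in $t\in\bbR$,
\begin{equation}
Q(x(t))\ll Re^{C\log^2(2+\abs t)}.
\label{d4}
\end{equation}
From now on $C$ denotes a constant which may change from line to line.

\emph{Step 2: factorisation.}
Write $a_p=p^{it/\log N}$ and let $\eta$ be an independent copy of $\xi$. On squarefree integers, the matrix $\{(n,m)\}$ is the tensor product of the matrices $\left(\begin{smallmatrix}1&1\\1&p\end{smallmatrix}\right)$. Hence $Q(x(t))=\bbE K_t(\xi,\eta)$, where
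\begin{equation}
K_t(\xi,\eta)=\prod_{p\in\calP}\Bigl(1-\frac1p\Bigr)
\biggl(1+\frac{(1+a_pf_\xi(p))\overline{(1+a_pf_\eta(p))}}{p-1}\biggr).
\label{d5}
\end{equation}
There is much cancellation in this expectation, so we estimate $K_t$ in the order $\preceq$ rather than pointwise.

We have $\abs{1-a_p}\leq\min\{2,\abs t\log p/\log N\}$. Splitting the primes at $N^{1/(2+\abs t)}$ and using Mertens' estimates, we get
$$
D:=\sum_{p\in\calP}\frac{\abs{1-a_p}}{p-1}\ll\log(2+\abs t).
$$
The factors $1-1/p$ in \eqref{d5} contribute $O(e^{-L})$. If $\gamma(p)=1$, the second factor is $1+\abs{1-a_p}^2/(p-1)$, and the product of these is at most $e^{2D}$.

Now fix $g\in G'$, put $z=i\xi_g$ and $w=i\eta_g$, and let
$$
\eps_g=\delta_gT-\sum_{p\in\calP,\ \gamma(p)=g}\frac{a_p}{p-1}=O(1+D).
$$
A comparison of the coefficients of $1$, $z$, $\overline w$ and $z\overline w$ gives the identity
\begin{multline*}
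\delta_gT(1+z)(1+\overline w)+\delta_gz\overline w+\frac{\abs{\eps_g}^2}{\delta_g}
-\sum_{p\in\calP,\ \gamma(p)=g}\frac{(1+a_pz)\overline{(1+a_pw)}}{p-1}
\\
=(\delta_gT-A_g)(1+z\overline w)
+\delta_g\Bigl(z+\frac{\overline{\eps_g}}{\delta_g}\Bigr)\Bigl(\overline w+\frac{\eps_g}{\delta_g}\Bigr).
\end{multline*}
The right hand side is a positive semi-definite kernel. Summing over $g\in G'$ and applying \eqref{d2}, we obtain
\begin{equation}
K_t(\xi,\eta)\preceq e^{-L+C\log^2(2+\abs t)}\exp\bigl(T\ip{\one+i\xi,\one+i\eta}+\ip{\xi,\eta}\bigr).
\label{d6}
\end{equation}
Both sides are continuous and absolutely integrable with respect to the distribution of $(\xi,\eta)$. As $\xi$ and $\eta$ are independent and identically distributed, the expectation of the left hand side is at most that of the right hand side.

\emph{Step 3: the Gaussian integral.}
We make the orthogonal change of variables $u=(\xi+\eta)/\sqrt2$, $v=(\xi-\eta)/\sqrt2$. The last exponent in \eqref{d6} becomes
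$$
\beta T+i\sqrt2\,T\ip{v,\one}+\tfrac12(T+1)(\abs u^2-\abs v^2).
$$
The expectation of its exponential is therefore
\begin{multline*}
e^{\beta T}\Bigl(\frac{T+2}{2\pi}\Bigr)^r\int_Ve^{-\abs u^2/2}du\int_Ve^{-(2T+3)\abs v^2/2+i\sqrt2T\ip{v,\one}}dv
\\
=\frac{(T+2)^r}{(2T+3)^{r/2}}\exp\Bigl(\beta T-\frac{\beta T^2}{2T+3}\Bigr)\ll L^{r/2}e^{\beta L/2}.
\end{multline*}
Since $L^{r/2}e^{\beta L/2-L}=R$, this proves \eqref{d4}.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm1} and~\ref{thm2}}

\begin{proof}[Proof of Theorem~\ref{thm2}]
The quantity $\Sigma(S,N)$ is the minimum of $Q(x)$, with $\alpha=1$, over the vectors supported on $S\cap[1,N]$ with $x_1=1$. Lemma~\ref{lma.up} shows that it is $\ll R$. Lemma~\ref{lma.low} and the bound $Q_0\ll Q$ show that it is $\gg R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
We need to check the two conditions of Lemma~\ref{lma.red}. For $\alpha\neq1$ this was done in Lemma~\ref{lma.sub}. For $\alpha=1$, let $\gamma$ be reduction modulo $q$. Then $r=h-1$ and $\delta_1=1/h$, so $R=R_1(N)$ in \eqref{d1}. The two conditions are now Lemmas~\ref{lma.low} and~\ref{lma.up}.
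\end{proof}

\subsection{An asymptotic formula for $q=1$}\label{sec.46}
For the matrix $\{(n,m)^\alpha\}_{n,m=1}^N$, Theorem~\ref{thm1} can be made more precise. Put $W(n)=n^\alpha/J(n)$, and let $\mu$ vanish at non-integer arguments. For $n=\prod p^{i_p}$ and $m=\prod p^{j_p}$, define
$$
A(n,m)=\prod_p\biggl(\Bigl(1-\frac1p\Bigr)\sum_{\nu=0}^\infty\frac{\mu(p^{\nu-i_p})\mu(p^{\nu-j_p})W(p^\nu)}{p^\nu}\biggr).
$$

\begin{theorem}\label{thm3}
Let $q=1$ and $0<\alpha\leq1$. The matrix $A$ defines a compact non-negative operator of infinite rank on $\ell^2(\bbN)$. If $\kappa_1\geq\kappa_2\geq\cdots$ are its positive eigenvalues, then for every $k$,
$$
\lambda_k(M_N)\sim
\begin{cases}
(1-\alpha)\kappa_k^{-1}N^{\alpha-1},&\alpha<1,\\
\kappa_k^{-1}(\log N)^{-1},&\alpha=1,
\end{cases}
\qquad N\to\infty.
$$
\end{theorem}

\begin{proof}
Let $Z_N=\sum_{d\leq N}d^{-\alpha}$, and extend $A_N=Z_N^{-1}M_N^{-1}$ by zeros to an operator on $\ell^2(\bbN)$. By \eqref{c2} and M\"obius inversion,
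$$
A_N(n,m)=\frac1{Z_N}\sum_{d\leq N}\frac{f(d)}{d^\alpha},\qquad f(d)=\mu(d/n)\mu(d/m)W(d).
$$
The function $f$ is a product of local factors. For $p\nmid nm$, the local factor of $\mu*f$ is $O(p^{-\alpha})$ at $p$, is $O(1)$ at $p^2$, and vanishes at higher powers. Hence $\sum_d\abs{(\mu*f)(d)}/d<\infty$, and $f$ has the mean value $\sum_d(\mu*f)(d)/d=A(n,m)$. By partial summation, $A_N\to A$ entrywise.

Next, $f(d)$ vanishes unless $d$ is a multiple of $\ell=[n,m]$. We have $W(\ell j)\leq W(\ell)W(j)$ and $W(\ell)\ll\ell^{1/4}$. By \eqref{c4} and partial summation,
$$
\abs{A_N(n,m)}\ll\frac{\ell^{1/4-\alpha}}{Z_N}\sum_{j\leq N/\ell}\frac{W(j)}{j^\alpha}\ll[n,m]^{-3/4},
$$
uniformly in $n$, $m$ and $N$. By \cite[Theorem 1.1]{HP}, the matrix $\{[n,m]^{-\tau}\}$ is compact on $\ell^2(\bbN)$ for every $\tau>1/2$. Let $E$ be this matrix with $\tau=3/4$, and let $P_j$ be the projection onto the first $j$ coordinates. The entrywise bound gives
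$$
\norm{A_N-P_jA_NP_j}+\norm{A-P_jAP_j}\ll\norm{E-P_jEP_j}
$$
uniformly in $N$, and the right hand side tends to zero as $j\to\infty$. Thus $A$ is compact and $A_N\to A$ in norm.

Consequently, the $k$th largest eigenvalue of $A_N$, which is $(Z_N\lambda_k(M_N))^{-1}$, converges to the $k$th largest eigenvalue of $A$. The limit is positive by Theorem~\ref{thm1}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Aronszajn}
N.~Aronszajn,
\emph{Theory of reproducing kernels,}
Trans. Amer. Math. Soc. \textbf{68} (1950), 337--404.

\bibitem{Bargmann}
V.~Bargmann,
\emph{On a Hilbert space of analytic functions and an associated integral transform,}
Comm. Pure Appl. Math. \textbf{14} (1961), 187--214.

\bibitem{GT}
B.~Green, T.~Tao,
\emph{Linear equations in primes,}
Ann. of Math. (2) \textbf{171} (2010), 1753--1850.

\bibitem{HR}
H.~Halberstam, H.-E.~Richert,
\emph{Sieve methods,}
Academic Press, 1974.

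\bibitem{HT}
R.~R.~Hall, G.~Tenenbaum,
\emph{Divisors,}
Cambridge University Press, 1988.

\bibitem{HP}
T.~Hilberdink, A.~Pushnitski,
\emph{Spectral asymptotics for a family of LCM matrices,}
arXiv preprint, 2021.

\bibitem{HEL}
S.~Hong, K.~S.~Enoch Lee,
\emph{Asymptotic behavior of eigenvalues of reciprocal power LCM matrices,}
Glasgow Math. J. \textbf{50} (2008), 163--174.

\bibitem{HL}
S.~Hong, R.~Loewy,
\emph{Asymptotic behavior of eigenvalues of greatest common divisor matrices,}
Glasgow Math. J. \textbf{46} (2004), 551--569.

\bibitem{HL2}
S.~Hong, R.~Loewy,
\emph{Asymptotic behavior of the smallest eigenvalue of matrices associated with completely even functions (mod $r$),}
Int. J. Number Theory \textbf{7} (2011), 1681--1704.

\bibitem{IHM}
P.~Ilmonen, P.~Haukkanen, J.~K.~Merikoski,
\emph{On eigenvalues of meet and join matrices associated with incidence functions,}
Linear Algebra Appl. \textbf{429} (2008), 859--874.

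\bibitem{LS}
P.~Lindqvist, K.~Seip,
\emph{Note on some greatest common divisor matrices,}
Acta Arith. \textbf{84} (1998), 149--154.

\bibitem{MH}
M.~Mattila, P.~Haukkanen,
\emph{On the eigenvalues of certain number-theoretic matrices,}
East-West J. Math. \textbf{14} (2012), 121--130.

\bibitem{Smith}
H.~J.~S.~Smith,
\emph{On the value of a certain arithmetical determinant,}
Proc. London Math. Soc. \textbf{7} (1875/76), 208--212.

\bibitem{SW}
E.~M.~Stein, G.~Weiss,
\emph{Introduction to Fourier analysis on Euclidean spaces,}
Princeton University Press, 1971.

\bibitem{Wirsing}
E.~Wirsing,
\emph{Das asymptotische Verhalten von Summen \"uber multiplikative Funktionen,}
Math. Ann. \textbf{143} (1961), 75--102.

\end{thebibliography}

\end{document}
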